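\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Km}{K_4^{3-}}

\begin{document}
\title{\bf\Large New lower bounds on the inducibility of the\\
tetrahedron minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Km$ be the $3$-graph with four vertices and three edges. Up to
complementation, it is the only $4$-vertex $3$-graph whose inducibility is
unknown. In 2012, Falgas-Ravry--Vaughan showed that its inducibility lies
between $16/27=0.592592\ldots$ and $0.651912$, and suggested that extremal
$3$-graphs have a positive density of tetrahedra.

We raise the lower bound to $0.634764\ldots$, which closes more than $70\%$ of
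the gap. For their variant of the problem in which no four vertices may span
exactly one edge, we raise the lower bound from $16/27$ to $0.620637\ldots$\,.
It follows that, in both problems, Tur\'an's construction is not optimal and
extremal $3$-graphs do have a positive density of tetrahedra. The exact values
remain open.
\end{abstract}

\section{Introduction}\label{SEC:intro}

An \textbf{$r$-graph} $\cH$ consists of a finite vertex set $V(\cH)$ and a
family of $r$-subsets of $V(\cH)$, called \textbf{edges}. For a $k$-vertex
$r$-graph $F$ and an $n$-vertex $r$-graph $\cH$ with $n\ge k$, the
\textbf{induced density} $p(F,\cH)$ is the probability that a uniformly random
$k$-subset of $V(\cH)$ induces a copy of $F$. The \textbf{inducibility} of $F$
is
\begin{align*}
 i(F)\coloneqq \lim_{n\to\infty}\max\left\{p(F,\cH)\colon |V(\cH)|=n\right\}.
\end{align*}
The limit exists because $p(F,\cH)$ is the average of $p(F,\cH-v)$ over the
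vertices $v$ when $n>k$, so the maximum cannot increase with $n$.

This parameter was introduced for graphs by Pippenger--Golumbic~\cite{PG75}.
For $3$-graphs, it was studied systematically by
Falgas-Ravry--Vaughan~\cite{FRV12}, using the flag algebra method of
Razborov~\cite{Raz07}.

A $3$-graph on four vertices is determined up to isomorphism by its number of
edges. We write $E_1$, $\Km$ and $K_4^3$ for those with one, three and four
edges, and call $K_4^3$ the \textbf{tetrahedron}. The empty and the complete
$3$-graphs have inducibility~$1$, while the $4$-vertex $3$-graph with two edges
has inducibility $3/4$, see~\cite{FRV12}. Taking complements shows that
$i(E_1)=i(\Km)$. Thus only one value is missing on four vertices, and it is the
subject of this paper.

Falgas-Ravry--Vaughan also considered the quantity $i^*(\Km)$, defined in the
same way as $i(\Km)$ except that the maximum is taken over $3$-graphs with no
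induced copy of $E_1$. This is the restriction under which
Razborov~\cite{Raz10} proved Tur\'an's conjecture on the tetrahedron. They
showed in~\cite[Proposition~19]{FRV12} that
\begin{align}\label{eq:FRV}
 \frac{16}{27}\le i(\Km)<0.651912
 \qquad\text{and}\qquad
 \frac{16}{27}\le i^*(\Km)\le 0.650930.
\end{align}
Both lower bounds come from \textbf{Tur\'an's construction}. It has three
almost equal parts $V_1,V_2,V_3$, and its edges are the triples meeting every
part together with the triples having two vertices in $V_j$ and one in
$V_{j+1}$, with indices modulo~$3$. This $3$-graph has no tetrahedron, and it
asymptotically maximises the density of $\Km$ subject to this property (see
Theorem~\ref{THM:FRV} below). Falgas-Ravry--Vaughan expected both quantities
in~\eqref{eq:FRV} to be close to $0.65$, and remarked that extremal
constructions for $i(\Km)$ would then have positive $K_4^3$-density. To our
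knowledge, no construction beating $16/27$ has been published for either
problem.

Our main result is the following. Let
\begin{align}\label{eq:f}
 f(x)\coloneqq 4x^3(1-x)+3x^2(1-x)^2+3x(1-x)^3
 \quad\text{and}\quad
 \lambda\coloneqq\max_{x\in[0,1]}f(x).
\end{align}

\begin{theorem}\label{THM:main}
For every $n\ge4$ there is an $n$-vertex $3$-graph $\cH$ with
$p(\Km,\cH)\ge\lambda$. In particular,
\begin{align*}
 i(\Km)\ge\lambda=0.634764\ldots\,.
\end{align*}
\end{theorem}

This shortens the interval known to contain $i(\Km)$ from length $0.0593\ldots$
to length $0.0171\ldots$\,. The $3$-graphs that we use contain many induced
copies of $E_1$, so the restricted problem needs a different construction.

\begin{theorem}\label{THM:restricted}
For every $n\ge4$ there is an $n$-vertex $3$-graph $\cH$ with no induced copy
of $E_1$ and with $p(\Km,\cH)\ge 4072/6561$. In particular,
\begin{align*}
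 i^*(\Km)\ge\frac{4072}{6561}=0.620637\ldots\,.
\end{align*}
\end{theorem}

We deduce the structural statement suggested by Falgas-Ravry--Vaughan, for both
problems.

\begin{theorem}\label{THM:tetrahedra}
There exist $\delta>0$ and $n_0$ such that the following holds for every
$n\ge n_0$. If $\cH$ is an $n$-vertex $3$-graph with
$p(\Km,\cH)\ge i^*(\Km)-\frac1{100}$, then $p(K_4^3,\cH)\ge\delta$. In
particular, every large extremal $3$-graph for $i(\Km)$ or for $i^*(\Km)$ has
$K_4^3$-density at least $\delta$.
\end{theorem}

We do not determine $i(\Km)$ or $i^*(\Km)$, and we do not improve the upper
bounds in~\eqref{eq:FRV}.

Both constructions adapt ideas from the Tur\'an problem for complete
hypergraphs.
\begin{enumerate}
\item The construction for Theorem~\ref{THM:main} is defined by a random
$0/1$-matrix, as is the $K_5^4$-free $4$-graph of Giraud~\cite{Gir90}. In fact,
the $4$-sets that span an odd number of our edges are exactly the edges of
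Giraud's $4$-graph. We treat rows and columns asymmetrically, so that all but a
small fraction of these $4$-sets span three edges rather than one. The rule
that a triple is an edge when two random labels at one of its vertices differ
also appears in R\"odl's construction~\cite{Rod86}.
\item The construction for Theorem~\ref{THM:restricted} consists of the triples
that are not monochromatic in a colouring of pairs. For two colours, such
$3$-graphs were used in the Tur\'an problem for $K_5^3$ by
Bluskov--de~Heer--Sidorenko~\cite{BHS23} and by Ma--Zhao~\cite{MZ26}. We use
seven colours, namely the lines of a weighted Fano plane.
\end{enumerate}
The proofs of Theorems~\ref{THM:main} and~\ref{THM:restricted} are
self-contained and need no computer. Theorem~\ref{THM:tetrahedra} also uses the
two results quoted in the next section.

\section{Preliminaries}\label{SEC:prelim}

A $3$-graph is \textbf{$K_4^3$-free} if no four of its vertices span four
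edges. We say that a $4$-set of vertices of a $3$-graph $\cH$ is \textbf{good}
if it spans exactly three edges. Thus $p(\Km,\cH)$ is the proportion of
$4$-sets that are good.

The following result was proved with flag algebras.

\begin{theorem}[{\cite[Theorem~3]{FRV12}}]\label{THM:FRV}
The maximum of $p(\Km,\cH)$ over all $K_4^3$-free $3$-graphs $\cH$ on $n$
vertices tends to $16/27$ as $n\to\infty$.
\end{theorem}

We also need the Removal Lemma for the tetrahedron.

\begin{theorem}[\cite{FR02,Gow07}]\label{THM:removal}
For every $\varepsilon>0$ there exist $\delta>0$ and $n_1$ such that every
$3$-graph $\cH$ on $n\ge n_1$ vertices with $p(K_4^3,\cH)<\delta$ can be made
$K_4^3$-free by deleting at most $\varepsilon\binom n3$ edges.
\end{theorem}

The numerical value in Theorem~\ref{THM:main} is justified as follows.

\begin{fact}\label{FACT:lambda}
The function $f$ has a unique maximiser $x_0$ on $[0,1]$, which is the real
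root of $16x^3-21x^2+12x-3$. Moreover, $0.634764<\lambda<0.634765$.
\end{fact}

\begin{proof}
Expanding~\eqref{eq:f} gives $f(x)=3x-6x^2+7x^3-4x^4$. Hence
\begin{align*}
 f'(x)=3-12x+21x^2-16x^3
 \quad\text{and}\quad
 f''(x)=-48\left(x-\frac7{16}\right)^2-\frac{45}{16}<-2 .
\end{align*}
So $f$ is strictly concave, and the first claim follows from $f'(0)>0>f'(1)$.
At $t=23/40$ we have $f(t)=0.6347640625$ and $f'(t)=0.001375$. Since $f''<-2$,
every $x$ satisfies
\begin{align*}
 f(x)\le f(t)+f'(t)(x-t)-(x-t)^2\le f(t)+\frac{f'(t)^2}{4}<0.634765 .
\end{align*}
Together with $\lambda\ge f(t)$, this gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

Let $A$ and $B$ be disjoint finite sets. A subset of $A\cup B$ has
\textbf{type $(s,t)$} if it has $s$ vertices in $A$ and $t$ vertices in $B$.
Given a matrix $M\colon A\times B\to\{0,1\}$, let $\cH(A,B,M)$ be the $3$-graph
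on $A\cup B$ whose edges are
\begin{enumerate}[label=(\alph*)]
\item all triples of type $(2,1)$,
\item all triples of type $(0,3)$, and
\item the triples $\{a,b,b'\}$ with $a\in A$, $b,b'\in B$ and
$M(a,b)\ne M(a,b')$.
\end{enumerate}
In particular, $A$ contains no edge.

\begin{lemma}\label{LEMMA:types}
The good sets of $\cH(A,B,M)$ are exactly the following.
\begin{enumerate}[label=(\roman*)]
\item\label{it:31} All sets of type $(3,1)$.
\item\label{it:22} The sets $\{a,a',b,b'\}$ of type $(2,2)$ for which
$M(a,b)+M(a,b')+M(a',b)+M(a',b')$ is odd.
\item\label{it:13} The sets $\{a,b,b',b''\}$ of type $(1,3)$ for which
$M(a,b)$, $M(a,b')$ and $M(a,b'')$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of type $(4,0)$ spans no edge, and a set of type $(0,4)$ spans four
edges. So neither is good.

A set of type $(3,1)$ contains three triples of type $(2,1)$, which are edges,
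and one triple of type $(3,0)$, which is not. So it is good.

A set $\{a,a',b,b'\}$ of type $(2,2)$ contains the edges $\{a,a',b\}$ and
$\{a,a',b'\}$. Therefore it is good if and only if exactly one of $\{a,b,b'\}$
and $\{a',b,b'\}$ is an edge. This means that exactly one of the sums
$M(a,b)+M(a,b')$ and $M(a',b)+M(a',b')$ is odd, which is the condition
in~\ref{it:22}.

Finally, a set $\{a,b,b',b''\}$ of type $(1,3)$ contains the edge
$\{b,b',b''\}$. If the three entries $M(a,b)$, $M(a,b')$, $M(a,b'')$ are equal,
then it contains no other edge. Otherwise, exactly two of the three pairs of
entries are unequal, and it contains exactly two more edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $V$ be a set of $n\ge4$ vertices, and let $x\coloneqq x_0$ be given by
Fact~\ref{FACT:lambda}. Put each vertex into $A$ with probability $x$ and into
$B$ otherwise, independently of the other vertices. Then choose the entries of
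$M\colon A\times B\to\{0,1\}$ independently and uniformly at random. Let
$\cH\coloneqq\cH(A,B,M)$.

Fix a $4$-set $S\subseteq V$. It has type $(s,4-s)$ with probability
$\binom4s x^s(1-x)^{4-s}$. Condition on the partition $A\cup B$ and apply
Lemma~\ref{LEMMA:types}. If $S$ has type $(3,1)$, then it is good. If it has
type $(2,2)$, then it is good with probability $1/2$, the probability that four
independent uniform bits have an odd sum. If it has type $(1,3)$, then it is
good with probability $3/4$, the probability that three such bits are not all
equal. Hence
\begin{align*}
 \mathbb{P}(S\text{ is good})
 =4x^3(1-x)+\frac12\cdot6x^2(1-x)^2+\frac34\cdot4x(1-x)^3
 =f(x)=\lambda .
\end{align*}
By linearity of expectation, $\mathbb{E}\,p(\Km,\cH)=\lambda$. So some outcome
satisfies $p(\Km,\cH)\ge\lambda$, which proves Theorem~\ref{THM:main}.
\end{proof}

The constant $\lambda$ cannot be improved by a different choice of the triples
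of type $(1,2)$. The last step of the proof below is the counting argument of
Goodman~\cite{Goo59}.

\begin{proposition}\label{PROP:optimal}
Let $\cH$ be an $n$-vertex $3$-graph with a vertex partition $A\cup B$. Suppose
that $\cH$ contains all triples of types $(2,1)$ and $(0,3)$, and no triple of
type $(3,0)$. Then $\cH$ has at most $\lambda n^4/24$ good sets.
\end{proposition}

\begin{proof}
There are no good sets of type $(4,0)$ or $(0,4)$, and there are at most
$|A|^3|B|/6$ sets of type $(3,1)$.

Suppose that a pair $\{b,b'\}\subseteq B$ forms an edge with exactly $d$
vertices of $A$. Then it lies in exactly $d(|A|-d)\le|A|^2/4$ good sets of type
$(2,2)$. So there are at most $|A|^2|B|^2/8$ good sets of this type.

For $a\in A$, let $G_a$ be the graph on $B$ formed by the pairs $\{b,b'\}$ such
that $\{a,b,b'\}$ is an edge of $\cH$. For a triple $T\subseteq B$, the set
$T\cup\{a\}$ is good if and only if $T$ spans exactly two edges of $G_a$. Each
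such $T$ has two vertices of degree one in $G_a[T]$. Therefore the number of
such triples is at most
\begin{align*}
 \frac12\sum_{b\in B}d_{G_a}(b)\bigl(|B|-1-d_{G_a}(b)\bigr)\le\frac{|B|^3}{8}.
\end{align*}
In total, the number of good sets is at most
\begin{align*}
 \frac{|A|^3|B|}{6}+\frac{|A|^2|B|^2}{8}+\frac{|A||B|^3}{8}
 =f\!\left(\frac{|A|}{n}\right)\frac{n^4}{24}\le\frac{\lambda n^4}{24},
\end{align*}
as required.
\end{proof}

\section{Proof of Theorem~\ref{THM:restricted}}\label{SEC:restricted}

Let $\chi$ be a colouring of the pairs of a finite set $V$, with any number of
colours. A triple is \textbf{monochromatic of colour $c$} if all three of its
pairs have colour $c$. Let $\cH(\chi)$ be the $3$-graph on $V$ whose edges are
the triples that are not monochromatic.

\begin{lemma}\label{LEMMA:colour}
The following statements hold for every colouring $\chi$.
\begin{enumerate}[label=(\roman*)]
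\item\label{it:noE1} The $3$-graph $\cH(\chi)$ has no induced copy of $E_1$.
\item\label{it:extend} Let $T$ be a monochromatic triple of colour $c$, and let
$z\notin T$ be a vertex that lies in no pair of colour $c$. Then $T$ is the only
monochromatic triple in $T\cup\{z\}$. In particular, $T\cup\{z\}$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that three of the four triples in a $4$-set $S$ are monochromatic. Any
two of them share a pair, so they all have the same colour. Every pair in $S$
lies in two triples of $S$, and hence in at least one of these three. So all
six pairs have the same colour, and the fourth triple is monochromatic as well.
This proves~\ref{it:noE1}.

For~\ref{it:extend}, note that every triple in $T\cup\{z\}$ other than $T$
contains a pair inside $T$, which has colour $c$, and a pair containing $z$,
which does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:restricted}]
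Consider the Fano plane on the point set
$P\coloneqq\{o,u_0,u_1,v_0,v_1,w_0,w_1\}$. Its lines are
\begin{align*}
 L_u\coloneqq\{o,u_0,u_1\},\qquad
 L_v\coloneqq\{o,v_0,v_1\},\qquad
 L_w\coloneqq\{o,w_0,w_1\},
\end{align*}
and the four \textbf{transversal} lines $\{u_i,v_j,w_k\}$ with $i+j+k$ even. Any
two distinct points lie on exactly one line. Give each point $q\in P$ a weight
$\omega(q)$ and a \textbf{home line} $h(q)\ni q$ as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$q$ & $o$ & $u_0$ & $u_1$ & $v_0$ & $v_1$ & $w_0$ & $w_1$\\
\midrule
$\omega(q)$ & $4$ & $3$ & $3$ & $2$ & $2$ & $2$ & $2$\\
$h(q)$ & $L_u$ & $L_u$ & $L_u$ & $L_v$ & $L_v$ & $L_w$ & $L_w$\\
\bottomrule
\end{tabular}
\end{center}
The weights sum to $18$. For a line $L$, let
$\omega(L)\coloneqq\sum_{q\in L}\omega(q)$.

Let $V$ be a set of $n\ge4$ vertices. Choose $\varphi\colon V\to P$ by sending
each vertex independently to $q$ with probability $\omega(q)/18$. We colour the
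pairs of $V$ by lines. If $\varphi(y)\ne\varphi(z)$, then $\chi(\{y,z\})$ is
the line through $\varphi(y)$ and $\varphi(z)$. If $\varphi(y)=\varphi(z)=q$,
then $\chi(\{y,z\})\coloneqq h(q)$. Observe that both vertices of a pair of
colour $L$ are mapped into $L$. By Lemma~\ref{LEMMA:colour}~\ref{it:noE1}, no
outcome of $\cH\coloneqq\cH(\chi)$ has an induced copy of $E_1$.

A triple is monochromatic of colour $L$ if and only if it is mapped into $L$
and every point that receives at least two of its vertices has home line $L$.
Write $m(L)/18^3$ for the probability of this event, for a fixed triple. There
are three cases.
\begin{itemize}
\item All points of $L_u$ have home line $L_u$, so the triple only has to be
mapped into $L_u$. Hence $\omega(L_u)=10$ and $m(L_u)=10^3=1000$.
\item For $L\in\{L_v,L_w\}$, the triple has to be mapped into $L$ with at most
one vertex going to $o$. Both $\{o\}$ and $L\setminus\{o\}$ have weight $4$.
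Hence $\omega(L)=8$ and $m(L)=4^3+3\cdot4\cdot4^2=256$.
\item A transversal line $L$ is not the home line of any point, so the triple
has to be mapped onto $L$. Hence $\omega(L)=7$ and
$m(L)=3!\cdot3\cdot2\cdot2=72$.
\end{itemize}

Fix a $4$-set $S\subseteq V$. For $z\in S$ and a line $L$, let
$\mathcal{E}(z,L)$ be the event that $S\setminus\{z\}$ is monochromatic of
colour $L$ and $\varphi(z)\notin L$. By independence,
\begin{align*}
 \mathbb{P}\bigl(\mathcal{E}(z,L)\bigr)=\frac{m(L)\,\bigl(18-\omega(L)\bigr)}{18^4}.
\end{align*}
If $\mathcal{E}(z,L)$ holds, then $z$ lies in no pair of colour $L$. So, by
Lemma~\ref{LEMMA:colour}~\ref{it:extend}, the set $S$ is good and
$S\setminus\{z\}$ is its only monochromatic triple. This triple determines both
$z$ and $L$, so the events $\mathcal{E}(z,L)$ are pairwise disjoint. It follows
that
\begin{align*}
 \mathbb{P}(S\text{ is good})
 \ge\frac{4}{18^4}\bigl(1000\cdot8+2\cdot256\cdot10+4\cdot72\cdot11\bigr)
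 =\frac{4\cdot16288}{104976}
 =\frac{4072}{6561}.
\end{align*}
By linearity of expectation, some outcome satisfies $p(\Km,\cH)\ge4072/6561$.
This proves Theorem~\ref{THM:restricted}.
\end{proof}

\section{Proof of Theorem~\ref{THM:tetrahedra}}\label{SEC:tetrahedra}

\begin{proof}[Proof of Theorem~\ref{THM:tetrahedra}]
Let $\delta$ and $n_1$ be given by Theorem~\ref{THM:removal} for
$\varepsilon\coloneqq1/400$. Since $16/27<0.6$, Theorem~\ref{THM:FRV} gives
$n_0\ge n_1$ such that every $K_4^3$-free $3$-graph $\cH'$ on at least $n_0$
vertices satisfies $p(\Km,\cH')<0.6$.

Let $\cH$ be a $3$-graph on $n\ge n_0$ vertices with
$p(\Km,\cH)\ge i^*(\Km)-\frac1{100}$. By Theorem~\ref{THM:restricted}, we have
$p(\Km,\cH)>0.61$. Suppose that $p(K_4^3,\cH)<\delta$. Then we can delete at
most $\varepsilon\binom n3$ edges from $\cH$ to obtain a $K_4^3$-free $3$-graph
$\cH'$. At most $\varepsilon\binom n3(n-3)=4\varepsilon\binom n4$ of the
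$4$-sets contain a deleted edge. Therefore
\begin{align*}
 p(\Km,\cH')\ge p(\Km,\cH)-4\varepsilon>0.6,
\end{align*}
contradicting the choice of $n_0$.

For the last statement of the theorem, note that in both problems the maximum
of $p(\Km,\cH)$ over the admissible $n$-vertex $3$-graphs is non-increasing in
$n$. Since $i(\Km)\ge i^*(\Km)$, both maxima are at least $i^*(\Km)$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

Combining our results with~\eqref{eq:FRV}, we now have
\begin{align*}
 0.634764<i(\Km)<0.651912
 \qquad\text{and}\qquad
 0.620637<i^*(\Km)\le0.650930 .
\end{align*}
It would be interesting to know whether $i(\Km)=\lambda$. By
Proposition~\ref{PROP:optimal}, a better construction would have to change more
than the part sizes and the triples of type $(1,2)$ in
Section~\ref{SEC:main}.

The weights in Section~\ref{SEC:restricted} were chosen to be small integers,
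and we do not expect the constant $4072/6561$ to be best possible. It also
remains open whether $i^*(\Km)<i(\Km)$. By Theorem~\ref{THM:main}, this would
follow from any upper bound on $i^*(\Km)$ below $\lambda$.

\end{document}
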